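\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The nonlinear Lazarev--Lieb theorem via Schur's recursion]
{The nonlinear Lazarev--Lieb theorem:\\ a short proof via Schur's recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

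\begin{abstract}
Frick and Superdock showed that every odd, $L^1$-continuous map from the smooth
circle-valued functions on $[0,1]$ to $\R^n$ has a zero of $W^{1,1}$-norm at most
$1+\pi n$. We prove this in one page, by applying the Borsuk--Ulam theorem to the
Blaschke products generated by Schur's recursion. The proof yields the bound
$1+2\pi\lfloor n/2\rfloor$. A separate argument shows that this bound is optimal
and determines a $\Z/2$-coindex that Frick and Superdock left open.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Hobby and Rice~\cite{hobby1965} says that any $n$ real
integrable functions on $[0,1]$ are annihilated by a single $\{\pm1\}$-valued
function that changes sign at most $n$ times. Motivated by mathematical physics,
Lazarev and Lieb removed the jumps by letting the multiplier move along the unit
circle $S^1\subset\C$:

\begin{theorem}[Lazarev and Lieb~\cite{lazarev2013}]\label{ll}
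For any $f_1,\dots,f_n\in L^1([0,1];\C)$, some $h\in C^\infty([0,1];S^1)$ satisfies
\[
  \int_0^1 f_j(x)h(x)\,dx=0\qquad (j=1,\dots,n).
\]
\end{theorem}

How much $h$ has to oscillate is measured by
\[
  \|h\|_{W^{1,1}}=1+\Var(h),\qquad\text{where}\quad \Var(h)=\int_0^1|h'(x)|\,dx .
\]
Rutherfoord~\cite{rutherfoord2013} reproved Theorem~\ref{ll} using Brouwer's fixed
point theorem and obtained $\|h\|_{W^{1,1}}\le 1+5\pi n$.

Call a map $F$ \emph{odd} if $F(-v)=-F(v)$ for all $v$. By the Borsuk--Ulam
theorem~\cite{borsuk1933}, every odd continuous map $S^n\to\R^n$ vanishes
somewhere. Pinkus~\cite{pinkus1976} deduced the Hobby--Rice theorem from this by
parametrizing step functions by a sphere. Frick and Superdock~\cite{frick2019}
carried that strategy over to smooth functions, and so extended Theorem~\ref{ll}
to nonlinear conditions. Their main result, \cite[Theorem~1.3]{frick2019}, is the
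following theorem with the bound $1+\pi n$. We prove it in
Section~\ref{sec:construction}.

\begin{theorem}\label{main}
Every odd map $\psi\colon C^\infty([0,1];S^1)\to\R^n$ that is continuous in the
$L^1$-norm has a zero $h$ with
\[
  \|h\|_{W^{1,1}}\le 1+2\pi\lfloor n/2\rfloor\le 1+\pi n .
\]
\end{theorem}

The zero we find is in addition real analytic and $1$-periodic. As
in~\cite{frick2019}, the linear case gives:

\begin{corollary}\label{cor:main}
Theorem~\ref{ll} holds with $\|h\|_{W^{1,1}}\le 1+2\pi n$.
\end{corollary}

The bound $1+2\pi\lfloor n/2\rfloor$ is optimal for every $n$; see
Theorem~\ref{thm:lowerbound}. This also settles a question about the space $Y_n$ of
all $h\in C^\infty([0,1];S^1)$ with $\|h\|_{W^{1,1}}\le1+\pi n$, taken with the
$L^1$-metric. Its \emph{$\Z/2$-coindex} $\coind Y_n$ is the largest $m$ for which
an odd continuous map $S^m\to Y_n$ exists. Frick and Superdock proved
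$n\le\coind Y_n\le 2n-1$ and asked for the exact value. It is
$2\lfloor n/2\rfloor+1$; see Theorem~\ref{thm:coindex}. These two results are
supplements and play no part in the proof of Theorem~\ref{main}.

Like the proof in~\cite{frick2019}, ours maps a sphere oddly into the function
space. There the map is built hemisphere by hemisphere, using discontinuous lifts
to an ordered space of phases, smooth cutoffs of shrinking width, and a theory of
lifted motion planning algorithms. Here one formula takes the place of that
construction, and continuity at its degenerate points follows from the mean value
property of holomorphic functions.

The ingredients are classical. The formula is the recursion of
Schur~\cite{schur1917}, and it generates the finite Blaschke products. The idea of
applying the Borsuk--Ulam theorem to an odd map from $S^{2k+1}$ to the Blaschke
products of degree at most $k$ appears in work of Fisher and
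Micchelli~\cite{fisher1980} on $n$-widths; see also~\cite{pinkus1985}. They obtain
such a map from Nevanlinna--Pick interpolation and use it on compact subsets of the
open disk. Our contribution to the proof is the observation that the boundary
values of such a family are what Theorem~\ref{main} requires, together with a
direct verification that needs no interpolation theory.

\section{Constructing a sphere of circle-valued functions}
\label{sec:construction}

Let $Z$ be $C^\infty([0,1];S^1)$ with the $L^1$-metric, and let $D\subset\C$ be the
closed unit disk. Recall that for $|a|<1$ the M\"obius transformation
\[
  M_a(\zeta)=\frac{a+\zeta}{1+\bar a\zeta}
\]
is holomorphic near $D$, maps $D$ onto $D$, and restricts to an
orientation-preserving diffeomorphism of~$S^1$.

\begin{definition}
For $v=(a,w)$ in the unit sphere $S^{2k+1}\subset\C\times\C^k$, define $B_v$ by
recursion on $k\ge0$:
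\begin{equation}\label{schur}
  B_v(z)=
  \begin{cases}
    a & \text{if } |a|=1,\\
    M_a\bigl(zB_u(z)\bigr) & \text{if } |a|<1,\text{ where } u=w/|w|\in S^{2k-1}.
  \end{cases}
\end{equation}
(For $k=0$ only the first case occurs.) Put $h_v(x)=B_v(e^{2\pi ix})$.
\end{definition}

By induction, $B_v$ is holomorphic near $D$ and maps $D$ into $D$ and $S^1$ into
$S^1$. Thus $h_v\in Z$, and the mean value property gives
\begin{equation}\label{mean}
  \int_0^1h_v(x)\,dx=B_v(0)=a .
\end{equation}

\begin{proposition}\label{sphere}
The map $S^{2k+1}\to Z$, $v\mapsto h_v$, is odd and continuous, and
$\Var(h_v)\le2\pi k$.
\end{proposition}

\begin{proof}
We prove each assertion by induction on $k$.

\emph{Oddness.} This follows from \eqref{schur}, since $M_{-a}(-\zeta)=-M_a(\zeta)$.

\emph{Variation.} We claim that the loop $h_v$ has nondecreasing argument and
winding number $d\le k$, so that $\Var(h_v)=2\pi d\le 2\pi k$. Constants have this
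property with $d=0$. If $|a|<1$, then $h_v$ arises from $h_u$ by multiplying by
$e^{2\pi ix}$ and then applying $M_a$. Both operations keep the argument
nondecreasing. The first raises the winding number by one, and the second
preserves it.

\emph{Continuity.} Let $v'=(a',w')$ tend to $v=(a,w)$. If $|a|=1$, then $h_v$ is
the constant $a$, and the Cauchy--Schwarz inequality and \eqref{mean} give
\[
  \|h_{v'}-h_v\|_1^2\le\int_0^1|h_{v'}(x)-a|^2\,dx=2-2\Re(\bar aa')\longrightarrow0 .
\]
If $|a|<1$, fix $r$ with $|a|<r<1$. Eventually $|a'|\le r$, and $u'=w'/|w'|$ tends
to $u$. The map $(b,\zeta)\mapsto M_b(\zeta)$ is smooth near the compact convex set
$\{|b|\le r\}\times D$, so it is Lipschitz on that set, say with constant $C$. Hence
\[
  \|h_{v'}-h_v\|_1\le C\bigl(|a'-a|+\|h_{u'}-h_u\|_1\bigr),
\]
which tends to $0$ by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
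Let $k=\lfloor n/2\rfloor$. Then $n\le 2k+1$, so $S^{2k+1}$ contains $S^n$ as a
great subsphere. By Proposition~\ref{sphere} and the Borsuk--Ulam theorem,
$\psi(h_v)=0$ for some $v\in S^n$, and $\|h_v\|_{W^{1,1}}\le1+2\pi k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorem~\ref{main} to the odd map
$\psi(h)=(\int_0^1f_jh)_j\in\C^n\cong\R^{2n}$. It is continuous, because for
$h_1,h_2\in Z$ and $R>0$ we have
\[
  \int_0^1|f_j|\,|h_1-h_2|\le R\,\|h_1-h_2\|_1+2\int_{\{|f_j|>R\}}|f_j|,
\]
and the last term tends to $0$ as $R\to\infty$.
\end{proof}

\section{A matching lower bound}

Each step of \eqref{schur} gains two dimensions at the price of $2\pi$ in
variation. We now show that no construction does better. The reason is that a
circle-valued function has a mean phase, which cannot jump in an $L^1$-limit unless
variation at least $2\pi$ is lost.

Every $h\in Z$ can be written as $e^{ig}$ with $g$ smooth and real. The function $g$
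is unique up to a constant in $2\pi\Z$, and its total variation $\Var(g)$ equals
$\Var(h)$. Therefore
\[
  \mu(h)=\exp\Bigl(i\int_0^1g(x)\,dx\Bigr)
\]
defines a function $\mu\colon Z\to S^1$. It is odd, since $-h=e^{i(g+\pi)}$.

\begin{proposition}\label{phase}
Let $t\ge0$ and $0\le c<2\pi$. The restriction of $\mu$ to
$A=\{h\in Z: t\le\Var(h)\le t+c\}$ is continuous.
\end{proposition}

\begin{proof}
Let $h_m=e^{ig_m}$ converge to $h=e^{ig}$ in $A$, with $g_m(0)\in[0,2\pi]$. Since
the sequence is arbitrary, it suffices to show that $\mu(h_m)\to\mu(h)$ along a
subsequence. The $g_m$ are uniformly bounded, and $\Var(g_m)\le\Var(g)+c$. Helly's
selection theorem states that a uniformly bounded sequence of functions of
uniformly bounded variation has a pointwise convergent subsequence. So we may
assume that $g_m\to G$ pointwise, and then
\[
  \Var(G)\le\Var(g)+c<\Var(g)+2\pi .
\]

Since $h_m\to h$ in $L^1$, the function $N=(G-g)/2\pi$ is integer-valued on a set
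$E$ of full measure. Having bounded variation, $N$ has one-sided limits everywhere,
so $N|_E$ is constant on a small open interval on either side of each point. By
compactness there are points $0=x_0<\dots<x_s=1$ and integers $N_1,\dots,N_s$ with
$G=g+2\pi N_j$ on $E\cap(x_{j-1},x_j)$. As $g$ is continuous and $E$ is dense,
partitions with points in $E$ show that
\[
  \Var(G)\ge\Var(g)+2\pi\sum_{j=1}^{s-1}|N_{j+1}-N_j| .
\]
Hence all $N_j$ are equal. Bounded convergence now gives
$\int_0^1g_m\to\int_0^1g+2\pi N_1$, so $\mu(h_m)\to\mu(h)$.
\end{proof}

We combine $k$ such sets as in the standard proof that the Krasnosel'skii genus is
subadditive.

\begin{theorem}\label{thm:lowerbound}
Let $k\ge1$ be an integer and $0\le L<2\pi k$. There is an odd continuous map
$\psi\colon Z\to\R^{2k}$ that has no zero with $\|h\|_{W^{1,1}}\le1+L$.
Consequently, the bound $1+2\pi\lfloor n/2\rfloor$ in Theorem~\ref{main} cannot be
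lowered for any $n\ge1$.
\end{theorem}

\begin{proof}
Put $c=L/k<2\pi$. The sets
\[
  A_j=\{h\in Z:(j-1)c\le\Var(h)\le jc\},\qquad j=1,\dots,k,
\]
are nonempty, invariant under $h\mapsto-h$, and cover $\{h:\Var(h)\le L\}$. For each
$j$ and each of the two odd functions $p\in\{\Re\mu,\Im\mu\}$, let
$F_{j,p}=\{h\in A_j:p(h)\le0\}$. This set is nonempty, and it is closed in $A_j$ by
Proposition~\ref{phase}. Using the $L^1$-distance, define the $2k$ components of
$\psi$ by
\[
  \psi_{j,p}(h)=\dist(h,F_{j,p})-\dist(-h,F_{j,p}).
\]
They are odd and continuous on all of $Z$. Given $h\in A_j$, choose $p$ with
$p(h)\ne0$, which is possible as $|\mu(h)|=1$. Exactly one of $h$ and $-h$ lies in
$F_{j,p}$. The other lies in $A_j\setminus F_{j,p}$, and so has positive distance
from $F_{j,p}$. Thus $\psi_{j,p}(h)\ne0$.

For the last assertion with $n\ge2$, take $k=\lfloor n/2\rfloor$ and view $\R^{2k}$
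as a subspace of $\R^n$. For $n=1$ the bound equals $1$, and no $h\in Z$ has smaller
norm.
\end{proof}

Together, the two constructions determine the coindex:

\begin{theorem}\label{thm:coindex}
For every $n\ge1$ we have $\coind Y_n=2\lfloor n/2\rfloor+1$.
\end{theorem}

\begin{proof}
Let $k=\lfloor n/2\rfloor$, so that $2\pi k\le\pi n<2\pi(k+1)$.
Proposition~\ref{sphere} gives an odd continuous map $S^{2k+1}\to Y_n$.
Theorem~\ref{thm:lowerbound} gives an odd continuous map $Y_n\to\R^{2k+2}$ without
zeros, so the Borsuk--Ulam theorem rules out odd continuous maps $S^m\to Y_n$ for
$m\ge2k+2$.
\end{proof}

The maps in Theorem~\ref{thm:lowerbound} are built from distance functions, so they
do not show that Corollary~\ref{cor:main} is optimal. In that linear setting,
\cite[Theorem~6.1]{frick2019} gives the lower bound $1+\pi n$, and we leave the
following question from~\cite{frick2019} unanswered.

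\begin{problem}
Is $1+2\pi n$ the optimal bound in Corollary~\ref{cor:main}?
\end{problem}

\begin{thebibliography}{9}

\bibitem{borsuk1933}
K.~Borsuk, \emph{Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are},
Fund. Math. \textbf{20} (1933), 177--190.

\bibitem{fisher1980}
S.~D. Fisher and C.~A. Micchelli, \emph{The $n$-width of sets of analytic
functions}, Duke Math. J. \textbf{47} (1980), 789--801.

\bibitem{frick2019}
F.~Frick and M.~Superdock, \emph{A nonlinear Lazarev--Lieb theorem:
$L^2$-orthogonality via motion planning}, arXiv:1906.04417 (2019).

\bibitem{hobby1965}
C.~R. Hobby and J.~R. Rice, \emph{A moment problem in $L_1$ approximation},
Proc. Amer. Math. Soc. \textbf{16} (1965), 665--670.

\bibitem{lazarev2013}
O.~Lazarev and E.~H. Lieb, \emph{A smooth, complex generalization of the
Hobby--Rice theorem}, Indiana Univ. Math. J. \textbf{62} (2013), 1133--1141.

\bibitem{pinkus1976}
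A.~Pinkus, \emph{A simple proof of the Hobby--Rice theorem},
Proc. Amer. Math. Soc. \textbf{60} (1976), 82--84.

\bibitem{pinkus1985}
A.~Pinkus, \emph{$n$-Widths in Approximation Theory}, Springer, Berlin, 1985.

\bibitem{rutherfoord2013}
V.~Rutherfoord, \emph{On the Lazarev--Lieb extension of the Hobby--Rice theorem},
Adv. Math. \textbf{244} (2013), 16--22.

\bibitem{schur1917}
I.~Schur, \emph{\"Uber Potenzreihen, die im Innern des Einheitskreises beschr\"ankt
sind}, J. Reine Angew. Math. \textbf{147} (1917), 205--232.

\end{thebibliography}

\end{document}
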